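# A direct proof of regularity propagation for a Navier–Stokes–Cahn–Hilliard system with chemotaxis

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Wu proved a regularity theorem for every global weak solution of a three-dimensional Navier–Stokes–Cahn–Hilliard system with chemotaxis and singular potential. The phase field regularizes instantly and eventually separates from the pure phases, and the whole solution eventually becomes strong. We give a short proof of the full theorem. All estimates are made on the given weak solution, so we solve no approximate evolution problem and use no existence or uniqueness theorem. The only regularity theory we quote is that of the linear Neumann and Stokes problems with constant coefficients.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded domain of class $C^3$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product, and $\bar z$ for the mean of $z$. Let $V=H^1(\Omega)$ and $H^2_N=\{z\in H^2:\partial_nz=0\}$. Let $\mathbf H$ and $\mathbf V$ be the closures of the solenoidal test fields in $L^2$ and $H^1$. Finally, $\mathcal N$ is the inverse of $-\Delta$ with Neumann conditions on functions of mean zero.

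The system is

$$\partial_tv+v\cdot\nabla v-\operatorname{div}(2\nu(\varphi)Dv)+\nabla p=(\mu+\chi\sigma)\nabla\varphi,\qquad \operatorname{div}v=0,\tag{1}$$

$$\partial_t\varphi+v\cdot\nabla\varphi=\Delta\mu-m,\qquad m:=\alpha(\bar\varphi-c_0),\tag{2}$$

$$\mu=-\Delta\varphi+\Psi'(\varphi)-\chi\sigma+\beta\mathcal N(\varphi-\bar\varphi),\tag{3}$$

$$\partial_t\sigma+v\cdot\nabla\sigma=\Delta w,\qquad w:=\sigma-\chi\varphi,\tag{4}$$

with $v=0$ and $\partial_n\varphi=\partial_n\mu=\partial_n\sigma=0$ on $\partial\Omega$. Here $Dv$ is the symmetric gradient. We assume:

- $\nu$ is Lipschitz on $[-1,1]$, and $\nu\ge\nu_*>0$.
- $\Psi(r)=F(r)-\frac{\theta_0}2r^2$, where $F\in C([-1,1])\cap C^2(-1,1)$, $F''\ge\theta>0$, and $F'(r)\to\pm\infty$ as $r\to\pm1$.
- $\theta_0,\chi,\beta\in\mathbb R$, $\alpha\ge0$ and $|c_0|<1$.

These conditions follow from (H1)–(H3) of [HW].

A *global weak solution* satisfies $|\varphi|<1$ a.e., $|\bar\varphi(0)|<1$, and, on the time interval $(0,\infty)$,

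$$
\begin{aligned}
&v\in L^\infty(\mathbf H)\cap L^2(\mathbf V), &&\partial_tv\in L^{4/3}_{\rm uloc}(\mathbf V'),\\
&\varphi\in L^\infty(V)\cap L^2_{\rm uloc}(W^{2,6}\cap H^2_N), &&\partial_t\varphi\in L^2(V'),\qquad \mu\in L^2_{\rm uloc}(V),\\
&\sigma\in L^\infty(L^2)\cap L^2_{\rm uloc}(V), &&\partial_t\sigma\in L^{4/3}_{\rm uloc}(V').
\end{aligned}
$$

The subscript "uloc" means that the norms over unit time intervals are uniformly bounded. For a.e. $t$, equation (1) holds in $\mathbf V'$, equations (2) and (4) hold in $V'$, and (3) holds a.e. in $\Omega$. Moreover, for almost all $s$ and all $t>s$,

$$\Big[\tfrac12\|v\|^2+\mathcal F\Big]_s^t+\int_s^t\Big(a(v,v)+\|\nabla\mu\|^2+\|\nabla w\|^2+m\int_\Omega\mu\Big)\le0,\tag{5}$$

where $a(u,z)=(2\nu(\varphi)Du,Dz)$ and

$$\mathcal F=\int_\Omega\Big(\tfrac12|\nabla\varphi|^2+\Psi(\varphi)+\tfrac12\sigma^2-\chi\sigma\varphi+\tfrac\beta2|\nabla\mathcal N(\varphi-\bar\varphi)|^2\Big).$$

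We take the weakly continuous representatives of $v,\varphi,\sigma$. Every solution in [HW, Proposition 2.1] is a global weak solution in this sense.

**Theorem 1** ([HW, Theorem 2.1]). *Every global weak solution has the following properties.*

**(i)** *For every $\tau>0$, on the time interval $(\tau,\infty)$,*

$$\varphi\in L^\infty(W^{2,6}),\quad \partial_t\varphi\in L^2_{\rm uloc}(V),\quad \mu\in L^\infty(V)\cap L^2_{\rm uloc}(H^3),$$

$$\Psi'(\varphi)\in L^\infty(L^6),\quad\sigma\in L^\infty(L^6),\quad \partial_t\sigma\in L^2(V').$$

*Equations (2), (3) and the boundary condition $\partial_n\mu=0$ hold almost everywhere.*

**(ii)** *There are $T_{\rm SP}\ge1$ and $\varepsilon_0\in(0,1)$ such that $|\varphi|\le1-\varepsilon_0$ on $\overline\Omega\times[T_{\rm SP},\infty)$.*

**(iii)** *There is $T_{\rm R}\ge T_{\rm SP}$ such that, on $(T_{\rm R},\infty)$,*

$$v\in L^\infty(\mathbf V)\cap L^2(H^2),\quad \partial_tv\in L^2(\mathbf H),\quad \varphi\in L^\infty(H^3),$$

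$$\sigma\in L^\infty(V)\cap L^2_{\rm uloc}(H^2_N),\quad \partial_t\sigma\in L^2_{\rm uloc}(L^2).$$

### 1.2 Previous proofs

Abels [A] proved results of this type for the model without $\sigma$ and without the nonlocal terms. Abels, Garcke and Giorgini [AGG] treated unmatched densities. They found the key estimate for a drift that lies only in $L^2(\mathbf V)$, obtained by testing the Cahn–Hilliard equation with $\partial_t\mu$.

The proof of Theorem 1 in [HW], the only one we know, follows the scheme of [AGG]. It constructs regular solutions and identifies them with the given solution by uniqueness. Later regularization results for related models also use auxiliary or approximate problems [GHW, KPSY, CD].

Grasselli and Poiatti [GP] simplified the proof of convergence to equilibrium for related systems by bypassing regularization. They obtain separation at "good" times from the $\omega$-limit set and a De Giorgi iteration. Their method does not give (i) or (iii).

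### 1.3 What is new

The theorem is due to He and Wu. Our contribution is the proof, which makes the following replacements.

| Part | Ingredients in [HW] | Ingredients here |
|---|---|---|
| (i) | Existence and uniqueness theory for three auxiliary problems; viscous regularization; approximation of $v$, $\sigma$ and the data; two limit passages | Test (2) with $\mu(t)-\mu(s)$ and apply a scalar lemma |
| (ii) | Characterization of the $\omega$-limit set; a separation theorem for equilibria | Test (3) with one truncation of $\varphi$ |
| (iii) | Local strong solutions [HW2]; weak–strong uniqueness for the full system; the variable-viscosity theory of [A] | Test (1) with $\lambda(\lambda+S)^{-1}v$, where $S$ is the Stokes operator, and subtract from the energy inequality |

The main new step is the first. Ordinary difference quotients produce $v(t+h)-v(t)$ and therefore require time regularity of $v$. We use the evolution equation only at time $t$, and compare the solution with its own frozen state at time $s$. Lemma 2 turns the resulting inequality into the analogue of the estimate of [AGG].

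We do not need the assumptions of [HW] that $\nu\in C^2$, that $F\in C^3$, and that $F''$ is monotone near $\pm1$.

Sections 2–5 contain the complete proof of Theorem 1. The appendix deduces convergence to equilibrium, which [HW] states as a consequence.

## 2. Preliminaries

Constants $C,c>0$ may depend on the solution and on $\tau$. They never depend on time or on the parameters $k,h,\lambda$. Unless we say "every", times $s,t$ are taken outside a fixed null set. We put $T_k(r)=\max(-k,\min(r,k))$.

**Standard facts.** We use the Sobolev, Poincaré and Gronwall inequalities, and the following facts.

- For $u\in\mathbf V$ and $z\in V$ we have $\int_\Omega u\cdot\nabla z=0$ and $2\|Du\|^2=\|\nabla u\|^2$.
- If $z_1,z_2\in L^2(V)\cap H^1(V')$ on an interval, then $(z_1,z_2)$ is absolutely continuous and the product rule holds.
- Weak solutions of the homogeneous Neumann problem satisfy $\|z\|_{W^{2,p}}\le C(\|\Delta z\|_p+\|z\|_p)$ for $p=2,6$, and $\|z\|_{H^3}\le C(\|\Delta z\|_V+\|z\|)$.
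- The Stokes operator $S$ is positive and self-adjoint in $\mathbf H$, with $D(S)=\mathbf V\cap H^2$. For $u\in D(S)$ there is a unique $\pi\in V$ of mean zero such that (see [So, Chapter III])

$$-\Delta u+\nabla\pi=Su,\qquad \|u\|_{H^2}+\|\pi\|_V\le C\|Su\|.\tag{6}$$

**Mass and dissipation.** Testing (2) and (4) with $1$ shows that $\bar\varphi-c_0=(\bar\varphi(0)-c_0)e^{-\alpha t}$ and that $\bar\sigma$ is constant. Hence $\sup_t|\bar\varphi|<1$, and $m$ either vanishes or decays exponentially. In particular $m\int_\Omega\mu\in L^1(0,\infty)$. Since $\mathcal F$ is bounded, (5) and (2) give

$$d:=\|\nabla v\|+\|\nabla\mu\|+\|\nabla w\|\in L^2(0,\infty),\qquad \|\partial_t\varphi\|_{V'}\le C(d+|m|).\tag{7}$$

**Averaging.** Suppose that $0\le z\in L^1_{\rm uloc}(T,\infty)$ and $z(t)\le C(1+z(s))$ for $T<s<t<s+1$. Averaging over $s\in(t-\tau,t)$ shows that $z\in L^\infty(T+\tau,\infty)$ for each $\tau\in(0,1]$.

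**Lemma 2** (a two-time Gronwall lemma). *Let $y,G\ge0$ be integrable on a bounded interval $(t_0,t_1)$. Suppose that for a.e. $s$ there is an absolutely continuous function $B\ge0$ on $[s,t_1]$ with $B(s)=0$ such that, for all $\lambda>0$,*

$$B'(t)+y(t)\le(\lambda+G(t))\Big(B(t)+\frac{y(s)}\lambda\Big)\quad\text{for a.e. }t\in(s,t_1).\tag{8}$$

*Then $y(t)\le y(s)\exp\int_s^tG$ for all $s<t$ outside a null set.*

*Proof.* Put $\Gamma(t)=\int_{t_0}^tG$ and $z=e^{-\Gamma}y$. By (8),

$$\frac{d}{dt}\Big[e^{-\lambda(t-s)-\Gamma(t)}\big(\lambda B(t)+y(s)\big)\Big]\le-\lambda e^{-\lambda(t-s)}z(t).$$

The bracket is nonnegative and equals $z(s)$ at $t=s$. Therefore

$$z_\lambda(s):=\int_s^{t_1}\lambda e^{-\lambda(t-s)}z(t)\,dt\le z(s)\quad\text{for a.e. }s.$$

It follows that $z_\lambda'=\lambda(z_\lambda-z)\le0$, so $z_\lambda$ is nonincreasing. Since $z_\lambda\to z$ in $L^1$ as $\lambda\to\infty$, the function $z$ is nonincreasing outside a null set. ∎

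## 3. Instantaneous regularity: proof of (i)

Fix $\tau\in(0,1)$.

### Step 1. The bound on $\sigma$

Let $P_k(r)=\int_0^rT_k^5$. Then $T_k^6\le6P_k$, and $6P_k(r)\uparrow r^6$ as $k\to\infty$.

Mollify (4) in time and test with $P_k'(\sigma^\epsilon)$, where $\sigma^\epsilon$ is the mollification of $\sigma$. Discard the nonnegative term $(\nabla\sigma^\epsilon,\nabla P_k'(\sigma^\epsilon))$. We may let $\epsilon\to0$, because $P_k'$ is bounded and Lipschitz and $v\cdot\nabla\sigma\in L^1_{\rm loc}(L^1)$. The transport term becomes $\int_\Omega v\cdot\nabla P_k(\sigma)=0$.

By Hölder's inequality, the bounded function $Q=1+6\int_\Omega P_k(\sigma)$ therefore satisfies

$$Q(t)\le Q(s)+6|\chi|\int_s^t\|\Delta\varphi\|_6\,Q^{5/6}.$$

Use $Q^{5/6}\le Q$, apply Gronwall's inequality, and let $k\to\infty$. This gives $\|\sigma(t)\|_6\le C(1+\|\sigma(s)\|_6)$ for $s<t<s+1$. Averaging, and then (4), yield

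$$\|\sigma\|_6\le C,\qquad \|\partial_t\sigma\|_{V'}\le\|\nabla w\|+\|v\|_3\|\sigma\|_6\le Cd\qquad\text{on }(\tau,\infty).\tag{9}$$

By (7), this proves the assertions on $\sigma$. In the rest of this section all times exceed $\tau$.

### Step 2. Estimates at a fixed time

Write (3) as

$$-\Delta\varphi+\varphi+F'(\varphi)=\mu+f,\qquad f:=(1+\theta_0)\varphi+\chi\sigma-\beta\mathcal N(\varphi-\bar\varphi).\tag{10}$$

By (7) and (9), $f\in L^\infty(L^6)\cap L^2_{\rm uloc}(V)$ and $\|\partial_tf\|_{V'}\le C(1+d)$. Put $M=1+\|\nabla\mu\|$. The usual argument (cf. [MZ, A]), which we recall, gives

$$\|\mu\|_V+\|F'(\varphi)\|_6+\|\varphi\|_{W^{2,6}}\le CM.\tag{11}$$

Since $\sup_t|\bar\varphi|<1$, we have $F'(r)(r-\bar\varphi)\ge c|F'(r)|-C$ on $(-1,1)$. Testing (10) with $\varphi-\bar\varphi$ gives

$$c\|F'(\varphi)\|_1\le C+(\mu-\bar\mu+f,\varphi-\bar\varphi)\le CM.$$

Integrating (10) now bounds $|\bar\mu|$, and hence $\|\mu\|_V$, by $CM$.

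Next test (10) with $(T_kF'(\varphi))^5$, which is a nondecreasing Lipschitz function of $\varphi$. This gives $\|T_kF'(\varphi)\|_6\le\|\mu+f-\varphi\|_6\le CM$. Letting $k\to\infty$ and applying the Neumann estimate proves (11).

### Step 3. Comparing two times

Write $\delta z=z(t)-z(s)$ and $J=\frac12\|\varphi\|_V^2+\int_\Omega F(\varphi)$. By (10) and the convexity of $F$,

$$\delta J-\big((\mu+f)(s),\delta\varphi\big)\ge\tfrac12\|\delta\varphi\|_V^2.\tag{12}$$

Together with the same inequality for $s$ and $t$ exchanged, this gives

$$\big((\mu+f)(s),\delta\varphi\big)\le\delta J\le\big((\mu+f)(t),\delta\varphi\big).$$

Take $t=s+h$ and divide by $h$. Both outer terms converge in $L^1_{\rm loc}$ as $h\downarrow0$, because $\mu+f\in L^2_{\rm loc}(V)$ and $\partial_t\varphi\in L^2(V')$. So $J$ agrees a.e. with a locally absolutely continuous function, and we have the familiar chain rule

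$$J'=\langle\partial_t\varphi,\mu+f\rangle.\tag{13}$$

Now freeze $s$ and define the relative energy

$$B(t,s)=\delta J-\big((\mu+f)(s),\delta\varphi\big)-(\delta f,\delta\varphi)+\|\delta f\|_{V'}^2.$$

It is locally absolutely continuous in $t$ and vanishes at $t=s$. By (12) and Young's inequality,

$$B\ge\tfrac16\big(\|\delta\varphi\|_V^2+\|\delta f\|_{V'}^2\big).\tag{14}$$

Also put

$$y=K+\tfrac12\|\nabla\mu\|^2+m\int_\Omega\mu.$$

By (11), we can fix the constant $K$ so large that $\frac14M^2\le y\le CM^2$.

**Claim.** *With $g=C(1+d)$,*

$$\partial_tB+y(t)-y(s)+\tfrac12\|\nabla\delta\mu\|^2\le g(t)\big(M(t)+M(s)\big)\sqrt B.\tag{15}$$

*Proof.* Functions without a time argument are evaluated at $t$. By (13) and (14),

$$\partial_tB=\langle\partial_t\varphi,\delta\mu\rangle-\langle\partial_tf,\delta\varphi\rangle+2(\partial_tf,\delta f)_{V'}\le\langle\partial_t\varphi,\delta\mu\rangle+C(1+d)\sqrt B.$$

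Test (2) at time $t$ with $\delta\mu\in V$. Since $2(\nabla\mu,\nabla\delta\mu)=\delta(\|\nabla\mu\|^2)+\|\nabla\delta\mu\|^2$, we obtain

$$\langle\partial_t\varphi,\delta\mu\rangle+y(t)-y(s)+\tfrac12\|\nabla\delta\mu\|^2=\delta m\int_\Omega\mu(s)-(v\cdot\nabla\varphi,\delta\mu).$$

As $\delta m=\alpha\,\overline{\delta\varphi}$, the first term on the right is at most $CM(s)\sqrt B$.

For the second term we use

$$\big(v(t)\cdot\nabla\varphi(r),F'(\varphi(r))\big)=0\qquad\text{for both }r=t\text{ and }r=s.$$

Indeed, $T_kF'(\varphi(r))\nabla\varphi(r)$ is the gradient of a function in $V$, and we may let $k\to\infty$ by dominated convergence. Inserting (10) at the two times, we find

$$(v\cdot\nabla\varphi,\delta\mu)=(v\cdot\nabla\varphi,\delta\varphi)_V-(v\cdot\nabla\varphi,\delta f)-\big(v\cdot\nabla\delta\varphi,F'(\varphi(s))\big).$$

By (11) and the embedding $W^{2,6}\subset W^{1,\infty}$,

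$$\|v\cdot\nabla\varphi\|_V\le C\|\nabla v\|M(t),\qquad \|v\|_3\|F'(\varphi(s))\|_6\le C\|\nabla v\|M(s).$$

By (14), it follows that $|(v\cdot\nabla\varphi,\delta\mu)|\le Cd\,(M(t)+M(s))\sqrt B$. This proves (15). ∎

### Step 4. The bound on $\mu$

We have $M(t)\le M(s)+\|\nabla\delta\mu\|$. So, for any $\lambda>0$, the right side of (15) is at most

$$\tfrac12\|\nabla\delta\mu\|^2+\tfrac12g^2B+\lambda B+\lambda^{-1}g^2M(s)^2.$$

Since $M(s)^2\le4y(s)$, inequality (8) holds with $G=4g^2$. Lemma 2 gives

$$y(t)\le y(s)\exp\Big(C\int_s^t(1+d^2)\Big),\qquad \tau<s<t.\tag{16}$$

By (7) and averaging, $y$ is bounded on $(2\tau,\infty)$. Then (11) gives the asserted $L^\infty$ bounds on $\mu$, $\Psi'(\varphi)$ and $\varphi$ on that interval.

### Step 5. The time derivative

For $T\ge2\tau$ and $0\le h\le1$, put $I(h)=\int_T^{T+1}B(s+h,s)\,ds$. By Step 4, $I$ is bounded, and

$$\int_T^{T+1}\big(y(s)-y(s+r)\big)\,ds\le\int_T^{T+r}y\le Cr\qquad(0\le r\le1).$$

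Integrate (15) over $t\in(s,s+h)$ and then over $s\in(T,T+1)$. Since $M\le C$ and $\|g\|_{L^2(T,T+2)}\le C$, the Cauchy–Schwarz inequality gives

$$I(h)\le Ch^2+C\int_0^h\sqrt{I(r)}\,dr.$$

Thus $I^*=\sup_{[0,h]}I$ satisfies $I^*\le Ch^2+Ch\sqrt{I^*}$, and so $I^*\le Ch^2$.

By (14), the difference quotients of $\varphi$ are bounded in $L^2(T,T+1;V)$, uniformly in $h$ and $T$. Hence $\partial_t\varphi\in L^2_{\rm uloc}(V)$ on $(2\tau,\infty)$.

Finally, $\mu$ is a weak solution of the Neumann problem

$$\Delta\mu=\partial_t\varphi+v\cdot\nabla\varphi+m\in L^2_{\rm uloc}(V).$$

Therefore $\mu\in L^2_{\rm uloc}(H^3\cap H^2_N)$, and (2) holds a.e. Since $\tau$ was arbitrary, (i) is proved. ∎

## 4. Separation: proof of (ii)

Let $t\ge1$. Write (3) as $-\Delta\varphi+F'(\varphi)=f_1+f_2$, where

$$f_1=\mu-\bar\mu+\chi(w-\bar w),\qquad f_2=\bar\mu+\chi\bar w+(\theta_0+\chi^2)\varphi-\beta\mathcal N(\varphi-\bar\varphi).$$

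Poincaré's inequality gives $\|f_1\|\le Cd$, and (i) gives $|f_2|\le K_1$ for some constant $K_1$.

Choose $\ell\in(0,1)$ with $F'(\ell)\ge K_1$ and $F'(-\ell)\le-K_1$, and put $\zeta=\varphi-T_\ell\varphi$. Since $F''\ge\theta$, we have $(F'(\varphi)-f_2)\zeta\ge\theta\zeta^2$ pointwise. Testing the equation with $\zeta$ yields

$$\theta\|\zeta\|\le\|f_1\|\le Cd.$$

So $t\mapsto\|\zeta(t)\|$ is square integrable on $(1,\infty)$. It is also uniformly continuous, because $\partial_t\varphi\in L^2_{\rm uloc}(V)$. Hence $\|\zeta(t)\|\to0$ as $t\to\infty$.

By (i) and weak continuity, $\|\zeta(t)\|_{W^{1,\infty}}\le C$ for every $t\ge1$. By the Arzelà–Ascoli theorem, $\zeta(t)\to0$ uniformly on $\overline\Omega$. Since $|\varphi|\le\ell+|\zeta|$, assertion (ii) holds with $\varepsilon_0=(1-\ell)/2$. ∎

## 5. Eventual regularity: proof of (iii)

Throughout this section all times exceed $1$. By (i), $\|\nabla\nu(\varphi)\|_\infty\le C$.

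### Step 1. The kinetic energy inequality

The force in (1) differs by a gradient from

$$\Phi=-\varphi\nabla(\mu+\chi w),\qquad \|\Phi\|\le Cd.$$

The difference $\mathcal F-J$ is a continuous quadratic form in $(\varphi,\sigma)\in L^2\times L^2$. By (9) and (13) we may therefore differentiate $\mathcal F$. Using (2), (4) and $(v\cdot\nabla w,w)=0$, we get

$$\mathcal F'=\langle\partial_t\varphi,\mu\rangle+\langle\partial_t\sigma,w\rangle=-\|\nabla\mu\|^2-\|\nabla w\|^2-m\int_\Omega\mu-(\Phi,v).$$

Integrating and subtracting from (5) leaves

$$\Big[\tfrac12\|v\|^2\Big]_s^t+\int_s^ta(v,v)\le\int_s^t(\Phi,v).\tag{17}$$

### Step 2. The viscous term

For $u\in D(S)$ with $Su\in\mathbf V$, we claim that

$$a(u,Su)\ge\tfrac{\nu_*}2\|Su\|^2-C\|\nabla u\|^2.\tag{18}$$

As in [GMT], the point is that the pressure in (6) is of lower order. The map $u\mapsto\pi$ is compact from $D(S)$ to $L^2$. Hence, for each $\epsilon>0$,

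$$\|\pi\|\le\epsilon\|Su\|+C_\epsilon\|\nabla u\|.$$

Otherwise there would be $u_n$ with $\|Su_n\|=1$, $\|\nabla u_n\|\to0$ and $\|\pi_n\|>\epsilon$. But then $u_n\rightharpoonup0$ in $D(S)$, which forces $\|\pi_n\|\to0$.

Write $\nu=\nu(\varphi)$. Integration by parts, (6) and $(\nabla(\nu\pi),Su)=0$ give

$$a(u,Su)=\big(-\nu\Delta u-2(Du)\nabla\nu,\,Su\big)=(\nu Su,Su)+\big(\pi\nabla\nu-2(Du)\nabla\nu,\,Su\big).$$

Taking $\epsilon$ small and using Young's inequality proves (18).

### Step 3. The velocity

We subtract a tested equation from (17), as in the classical weak–strong uniqueness argument. In place of a strong solution we use the Yosida approximation of $v$ itself. See [So] for both classical devices.

For $\lambda>0$ put

$$u=\lambda(\lambda+S)^{-1}v,\qquad q=v-u,\qquad\text{so that}\quad Su=\lambda q\in\mathbf V.$$

Define

$$Y=\lambda(q,v)=\|\nabla u\|^2+\lambda\|q\|^2,\qquad Z=\|Su\|^2+\lambda\|\nabla q\|^2.$$

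For fixed $\lambda$, $Y$ is bounded and $Z$ is locally integrable in time. By the spectral theorem, $Y\uparrow\|\nabla v\|^2$ and $\|Su\|\uparrow\|Sv\|$ as $\lambda\to\infty$. Here $\|Sv\|=\infty$ if $v\notin D(S)$.

The operator $(\lambda+S)^{-1}:\mathbf V'\to\mathbf V$ is bounded and symmetric, and $v$ is locally absolutely continuous in $\mathbf V'$. Hence $(u,v)'=2\langle\partial_tv,u\rangle$. Test (1) with $u$, integrate in time, subtract from (17), and multiply by $\lambda$. With $b(u_1,u_2,u_3)=(u_1\cdot\nabla u_2,u_3)$, the result is

$$\Big[\tfrac12Y\Big]_s^t+\int_s^t\big(a(u,Su)+\lambda a(q,q)\big)\le\int_s^t\big((\Phi,Su)+\lambda b(v,v,u)\big).$$

By (18), the integrand on the left is at least $\frac{\nu_*}2Z-CY$.

The form $b$ is antisymmetric in its last two arguments, so

$$b(v,v,u)=-b(v,u,q)=-b(u,u,q)-b(q,u,q).$$

We have $\|\nabla u\|_3\le C\|\nabla u\|^{1/2}\|Su\|^{1/2}$ and $\|q\|_4^2\le C\|q\|^{1/2}\|\nabla q\|^{3/2}$. Therefore

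$$\lambda|b(v,v,u)|\le\|u\|_6\|\nabla u\|_3\|Su\|+\lambda\|q\|_4^2\|\nabla u\|\le CY^{3/4}Z^{3/4}.$$

Now apply Young's inequality, together with $Y\le d^2$ and $\|\Phi\|\le Cd$. With $C_1$ independent of $\lambda,s,t$, we obtain

$$Y(t)+\frac{\nu_*}2\int_s^tZ\le d(s)^2+C_1\int_s^td^2(1+Y^2).\tag{19}$$

Put $\epsilon(s)=d(s)^2+2C_1\int_s^\infty d^2$. By (7), there are arbitrarily large $s$ for which $\epsilon(s)$ is arbitrarily small. Fix $s=s_0\ge T_{\rm SP}$ with $\epsilon(s_0)<1$.

The right side of (19) is continuous in $t$ and starts below $1$. As long as it stays at most $1$, we have $Y\le1$, so it is in fact at most $\epsilon(s_0)$. It therefore never reaches $1$. Letting $\lambda\to\infty$, monotone convergence gives

$$\|\nabla v(t)\|^2+\frac{\nu_*}2\int_{s_0}^t\|Sv\|^2\le\epsilon(s_0),\qquad t>s_0.\tag{20}$$

Thus $v\in L^\infty(\mathbf V)\cap L^2(H^2)$ on $(s_0,\infty)$. Equation (1) then gives $\|\partial_tv\|\le C(d+\|v\|_{H^2})\in L^2(s_0,\infty)$.

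### Step 4. The functions $\sigma$ and $\varphi$

Use the same device with the Neumann operator $A=-\Delta$, whose domain is $H^2_N$. Put

$$\rho=\lambda(\lambda+A)^{-1}\sigma,\qquad r=\sigma-\rho,\qquad X=\lambda(r,\sigma)=\|\nabla\rho\|^2+\lambda\|r\|^2.$$

By (9), $X'=2\langle\partial_t\sigma,\lambda r\rangle$. Test (4) with $\lambda r=A\rho\in V$. Since $(v\cdot\nabla r,r)=0$,

$$\tfrac12X'+\|A\rho\|^2+\lambda\|\nabla r\|^2=-(v\cdot\nabla\rho+\chi\Delta\varphi,A\rho).$$

Hence $X'+\|A\rho\|^2\le2\|v\|_\infty^2X+C$. By (20), $\|v\|_\infty^2$ is integrable on $(s_0,\infty)$. Apply Gronwall's inequality and let $\lambda\to\infty$. For $s_0<s<t$ we get

$$\|\nabla\sigma(t)\|^2+\int_s^t\|A\sigma\|^2\le\big(\|\nabla\sigma(s)\|^2+C(t-s)\big)\exp\Big(2\int_s^\infty\|v\|_\infty^2\Big).\tag{21}$$

Put $T_{\rm R}=s_0+1$. Averaging and (21) give $\sigma\in L^\infty(V)\cap L^2_{\rm uloc}(H^2_N)$ on $(T_{\rm R},\infty)$. Then (4) gives $\partial_t\sigma\in L^2_{\rm uloc}(L^2)$.

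By (ii), $\Psi'(\varphi)\in L^\infty(V)$ on this interval. So (3) gives $\Delta\varphi\in L^\infty(V)$, and hence $\varphi\in L^\infty(H^3)$. This completes the proof of Theorem 1. ∎

## Appendix. Convergence to equilibrium

He and Wu deduce convergence to equilibrium [HW, Theorem 2.2] from Theorem 1 by referring to [HW2]. We include the deduction for completeness. It is the standard Łojasiewicz–Simon argument (cf. [AW, HW2]), and we claim no novelty for it. The constant in the rate is allowed to depend on the solution. Unlike [HW], we do not specify this dependence.

**Corollary 3.** *Suppose also that $\Psi$ is real analytic on $(-1,1)$. Then*

$$(v,\varphi,\sigma)(t)\to(0,\varphi_\infty,\sigma_\infty)\quad\text{in }\mathbf V\times H^3\times V\quad\text{as }t\to\infty.$$

*The limit is an equilibrium: $\varphi_\infty,\sigma_\infty\in H^3\cap H^2_N$, and the corresponding $\mu$ and $w$ are constant. For some $\kappa\in(0,\frac12)$ depending on the equilibrium,*

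$$\|v(t)\|+\|\varphi(t)-\varphi_\infty\|_V+\|\sigma(t)-\sigma_\infty\|\le C(1+t)^{-\kappa/(1-2\kappa)},\qquad t\ge0.$$

We use the following case of the abstract gradient inequality [FM, Theorem 2].

> Let a Banach space $\mathcal X$ be densely and continuously embedded in a Hilbert space $\mathcal Y$. Let $\mathcal E$ be a $C^2$ function near $0\in\mathcal X$ whose $\mathcal Y$-gradient $\mathcal M$ is an analytic map into $\mathcal Y$. Suppose that $\mathcal M(0)=0$ and that $\mathcal M'(0):\mathcal X\to\mathcal Y$ is Fredholm of index zero. Then $|\mathcal E(x)-\mathcal E(0)|^{1-\kappa}\le C\|\mathcal M(x)\|_{\mathcal Y}$ near $0$, for some $\kappa\in(0,\frac12]$.

One may decrease $\kappa$, so we take $\kappa<\frac12$.

*Proof of Corollary 3.* It suffices to consider $t>T_{\rm R}$, where $d$ is bounded. Let $\eta=e^{-\alpha t}$ if $\alpha>0$, and $\eta=e^{-t}$ if $\alpha=0$.

**The limit.** Write $\mathcal F=\frac12\|w\|^2+\mathcal G(\varphi)$. The $L^2$-gradient of $\mathcal G$ is

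$$\mathcal G'(\varphi)=-\Delta\varphi+\Psi'(\varphi)-\chi^2\varphi+\beta\mathcal N(\varphi-\bar\varphi)=\mu+\chi w.$$

By (7) and (iii), choose $t_n\to\infty$ with $d(t_n)\to0$ and $\varphi(t_n)\to\varphi_\infty$ in $H^2$. Then $\varphi_\infty\in H^3\cap H^2_N$, $|\varphi_\infty|\le1-\varepsilon_0$, and $\mathcal G'(\varphi_\infty)$ is constant. Set $w_\infty=\bar\sigma-\chi\bar\varphi_\infty$ and $\sigma_\infty=w_\infty+\chi\varphi_\infty$. This defines an equilibrium, and

$$|m|+|\bar\varphi-\bar\varphi_\infty|+|\bar w-w_\infty|\le C\eta.$$

**Convergence and rate.** By (iii) we may test (1) with $v$, so (5) is now an equality. Define

$$\mathcal H=\tfrac12\|v\|^2+\tfrac12\big(\|w\|^2-\|w_\infty\|^2\big)+\mathcal G(\varphi)-\mathcal G(\varphi_\infty)+L\eta.$$

For a large constant $L$ we have $\mathcal H'\le-c(d+\sqrt\eta)^2$. Since $\mathcal H(t_n)\to0$, it follows that $\mathcal H>0$.

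Apply the gradient inequality to $\mathcal G(\varphi_\infty+\cdot)$, with $\mathcal X$ and $\mathcal Y$ the mean-zero subspaces of $H^2_N$ and $L^2$. The gradient is the mean-free part of $\mathcal G'$. It is analytic because $H^2\subset C(\overline\Omega)$ and $\varphi_\infty$ is separated from $\pm1$. Its derivative is $-\Delta$ plus a compact operator.

Evaluate the inequality at the mean-free part of $\varphi-\varphi_\infty$, and use the local Lipschitz continuity of $\mathcal G$ and $\mathcal G'$. As long as $\varphi$ lies in a small $H^2$-ball about $\varphi_\infty$, we obtain $\mathcal H^{1-\kappa}\le C(d+\sqrt\eta)$. By (7), this implies

$$\|\partial_t\varphi\|_{V'}\le C(d+\sqrt\eta)\le-C(\mathcal H^\kappa)',\qquad \mathcal H'\le-c\,\mathcal H^{2-2\kappa}.$$

Since $\|z\|_{H^2}\le C\|z\|_{V'}^{1/4}\|z\|_{H^3}^{3/4}$, the function $\varphi$ is continuous in $H^2$, and $\|\varphi(t)-\varphi(t_n)\|_{H^2}\le C\mathcal H(t_n)^{\kappa/4}$ until it leaves the ball. For large $n$ it therefore never leaves. Integrating the two inequalities gives, for large $t$,

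$$\mathcal H\le C(1+t)^{-1/(1-2\kappa)},\qquad \|\varphi-\varphi_\infty\|_{V'}\le C\mathcal H^\kappa.$$

Taylor's formula and $\|z\|^2\le\|z\|_V\|z\|_{V'}$ give

$$\mathcal G(\varphi)-\mathcal G(\varphi_\infty)\ge\tfrac14\|\varphi-\varphi_\infty\|_V^2-C\|\varphi-\varphi_\infty\|_{V'}^2-C\eta.$$

Hence $\|v\|^2+\|w-w_\infty\|^2+\|\varphi-\varphi_\infty\|_V^2\le C(\mathcal H+\mathcal H^{2\kappa}+\eta)$, which proves the rate.

**The stronger norms.** In (20), $\epsilon(s_0)$ can be made arbitrarily small, so $\|\nabla v(t)\|\to0$.

Average (16) and (21) over $s\in(t-h,t)$. Let $t\to\infty$, using (7) and $\nabla\sigma=\nabla w+\chi\nabla\varphi$, and then let $h\to0$. We obtain

$$\limsup_{t\to\infty}y(t)\le K,\qquad \limsup_{t\to\infty}\|\nabla\sigma(t)\|\le\|\nabla\sigma_\infty\|.$$

Thus $\|\nabla\mu\|\to0$ and $\sigma\to\sigma_\infty$ in $V$. Taking the gradient of (3) and using the Neumann estimate gives $\varphi\to\varphi_\infty$ in $H^3$. Weak continuity extends all these bounds and limits from almost every $t$ to every $t$. ∎
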